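\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\rr}{\mathbb{R}}

\title[Cayley graphs of large girth]{Cayley graphs of large girth: Spectral discrepancy in the bulk and at the edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how closely the spectral measure of a regular graph of girth $g$ must follow the Kesten--McKay law. The classical error bound is $O(1/g)$, while in fixed degree the known lower bounds are exponentially small in $g$. We show that for infinite Cayley graphs the worst error is polynomial. In every even degree $d\ge4$ and every large even girth $g$, there is a Cayley graph of a hyperbolic group, with nearly minimal spectral radius, whose error is at least $g^{-102}$ inside any fixed subinterval of the spectrum. At the edge, the law fails by an arbitrarily large factor on a window of polynomial length. The question for finite graphs remains open.
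\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $d$-regular graph which is either finite or a Cayley graph. Write $q=d-1$, and let $A$ be the adjacency operator of $X$. We denote by $\mu=\mu_X$ the spectral measure of $A/(2\sqrt q)$. For a finite graph this is the normalized eigenvalue counting measure, and for a Cayley graph it is the spectral measure at the identity. The $d$-regular tree gives the Kesten--McKay law \cite{kesten,mckay},
\begin{equation}\label{km}
d\nu(x)=\frac{2dq}{\pi}\,\frac{\sqrt{1-x^2}}{d^2-4qx^2}\,dx,\qquad -1\le x\le 1.
\end{equation}
For an interval $J$, put
\[
\Delta_J(X)=\sup_{I\subseteq J}|\mu(I)-\nu(I)|,\qquad \Delta(X)=\Delta_{\rr}(X),
\]
the supremum being over intervals $I$. If the girth $g$ of $X$ is large, then $\mu$ is close to $\nu$. We are concerned with three ways of measuring how far apart they can still be:
\begin{enumerate}
\item[(i)] Global discrepancy. How large can $\Delta(X)$ be, as a function of $g$?
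\item[(ii)] Discrepancy in the bulk. Can an error of that size occur near any prescribed energy?
\item[(iii)] The spectral edge. On how long a window $[1-\delta,\infty)$ can $\mu$ exceed $\nu$ by a large factor?
\end{enumerate}

Our answers draw on two subjects, the spectra of locally tree-like graphs and random presentations of groups. We begin with the first.

The measures $\mu$ and $\nu$ have the same moments of order less than $g$. Sharpening an estimate of McKay \cite{mckay}, Li and Sol\'e \cite{lisole} deduced from this that
\begin{equation}\label{upper}
\Delta(X)\le C/g
\end{equation}
with an absolute constant $C$; see Sodin \cite[Lemma 3.2 and Proposition 3.4]{sodin}. The proof uses only the moments, so it applies to infinite Cayley graphs too.

For a graph on $n$ vertices with logarithmic girth, (\ref{upper}) reads $O(1/\log n)$. The same logarithm appears in quantum ergodicity on graphs (Anantharaman and Le Masson \cite{alm}) and in the equidistribution of Hecke eigenvalues (Serre \cite{serre}, Murty and Sinha \cite{murtysinha}). Random regular graphs do far better: their local law holds with errors that are negative powers of $n$ (Huang and Yau \cite{huangyau}). One is led to ask whether girth alone forces such a power saving, that is, whether $C/g$ in (\ref{upper}) can be replaced by $Cq^{-cg}$.

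The examples known to us are consistent with this. Incidence graphs of generalized polygons have discrepancy bounded away from zero, but by Feit and Higman \cite{feithigman} the regular thick ones have girth at most $12$. In fixed degree, the graphs of Lubotzky, Phillips and Sarnak \cite{lps} give a lower bound of order $q^{-g/4}/g$. The recent Ramanujan graphs with girth constant $8/5$ \cite{badalov} give $q^{-g/8}/g$. The short computation is in the Appendix.

The second subject goes back to Gromov's density model \cite{gromov}, in which one imposes $q^{\beta g}$ random relators of length $g$ on a free group. The quotient is typically infinite and hyperbolic when $\beta<1/2$, and it collapses when $\beta>1/2$ (Gromov \cite{gromov}, Ollivier \cite{ollivier04}). For fixed $\beta<1/2$, Ollivier \cite{ollivier05} proved that the spectral radius tends to that of the tree, extending work of Champetier \cite{champetier}. Duchin, Jankiewicz, Kilmer, Leli\`evre, Mackay and S\'anchez \cite{duchin} proved hyperbolicity with up to $q^{g/2}\exp(-Cg^{2/3}\log^{1/3}g)$ relators.

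The two subjects meet because a closed non-backtracking walk of length $n$ enters the spectral measure with weight $q^{-n/2}$. A polynomial discrepancy therefore calls for a number of cycles within a polynomial factor of density one-half. It also calls for control of the girth and of all longer cycles at that density, which the results above do not provide. Our first theorem says that these requirements can be met together.

\begin{theorem}\label{main}
There is an absolute constant $\Lambda_0$ with the following property. Let $d\ge4$ and $g\ge4$ be even, and suppose that $\Lambda:=g\log q\ge\Lambda_0$. Then there is a nonamenable hyperbolic group with a $d$-regular Cayley graph $X=X(d,g)$ of girth $g$ such that
\[
\|A\|\le 2\sqrt q\,\bigl(1+\Lambda^{-98}\bigr)\qquad\text{and}\qquad \Delta(X)\ge\Lambda^{-102}.
\]
\end{theorem}

In fixed even degree, the largest discrepancy of a Cayley graph of girth $g$ thus lies between $c\,g^{-102}$ and $C/g$, and there is no exponential bound. The next theorem shows that the error is present throughout the spectrum.

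\begin{theorem}\label{bulk}
Fix an even $d\ge4$ and an interval $J\subseteq[-1,1]$ of positive length. For all sufficiently large even $g$,
\[
\Delta_J(X(d,g))\ge g^{-102}.
\]
\end{theorem}

At the edge, the error outweighs the main term.

\begin{theorem}\label{edge}
For every $M\ge1$ there is $\Lambda_1(M)$ such that, whenever $\Lambda\ge\Lambda_1(M)$, the graph $X(d,g)$ satisfies
\[
\mu\bigl([1-\delta,\infty)\bigr)\ge M\,\nu\bigl([1-\delta,\infty)\bigr)\qquad\text{for some }\delta\in[\Lambda^{-101},1].
\]
\end{theorem}

\begin{rmk}
Our graphs are infinite, and we do not settle the question for finite graphs. Theorem \ref{main} shows that a power saving for finite graphs cannot follow from girth, vertex-transitivity and a nearly minimal spectral radius by any argument that also applies to infinite Cayley graphs. If our groups are residually finite, then the discrepancy bound passes to finite Cayley graphs (see the Appendix). We do not know whether they are. Hyperbolic groups need not even be sofic \cite{sandhuthom}.
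\end{rmk}

\begin{rmk}
Theorem \ref{main} also applies with $g$ fixed and $d\to\infty$. The law $\nu$ is then within $O(1/d)$ of the semicircle law, while $\mu$ stays at distance at least a negative power of $\log d$ from both. So no fixed girth gives a power saving in the degree either.
\end{rmk}

\begin{rmk}
We have not optimized the exponents, and we do not know the best ones. Theorem \ref{bulk} concerns the additive error only: it produces neither atoms nor gaps in the bulk.
\end{rmk}

The groups come from a random presentation with about $\Lambda^{-100}q^{g/2}$ relators, pruned in the manner of Erd\H{o}s's deletion method \cite{erdos}. To handle diagrams in which a relator is repeated, we use Ollivier's device of ordering the relators by multiplicity \cite{ollivier04,invitation}. We add two ingredients. First, we take a union bound over overlap patterns rather than over diagrams, and this yields a count of the labelings of each diagram. Second, we use the planar separator theorem in place of Gromov's local-to-global principle. This extends the count to diagrams of every size, at the cost of a constant factor per face.

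Section \ref{sec:walks} relates the spectral measure to closed walks. In Section \ref{sec:count} we build the graphs and count their closed walks. Theorems \ref{main} and \ref{bulk} are proved in Section \ref{sec:bulk}, and Theorem \ref{edge} in Section \ref{sec:edge}. The Appendix collects two observations about finite graphs.

\section{Closed walks and the spectral measure}\label{sec:walks}

Fix an alphabet of $d$ letters, consisting of $d/2$ generators and their inverses. Let $G$ be a quotient of the free group on these generators, with Cayley graph $X$. A word is \emph{trivial} if it represents the identity of $G$. For $n\ge1$, set
\[
c_n=q^{-n/2}\,\#\{\text{cyclically reduced trivial words of length }n\}.
\]
Let $\mathcal W$ be the set of nonempty reduced trivial words, and put
\[
\Phi(z)=\sum_{w\in\mathcal W}(z/\sqrt q)^{|w|}.
\]
We write $T_n$ and $U_n$ for the Chebyshev polynomials of the first and second kind.

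The following lemma is classical. Part (i) is the trace formula for regular graphs (compare \cite{lisole,sodin}), and part (ii) is one direction of Grigorchuk's cogrowth formula \cite{grigorchuk}.

\begin{lemma}\label{trace}
\begin{enumerate}
\item[(i)] For every $n\ge1$, we have $\int T_n\,d(\mu-\nu)=c_n/2$.
\item[(ii)] If $s>0$ and $\Phi(e^{-s})<\infty$, then $\mu$ is supported on $[-\cosh s,\cosh s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P_n$ be the sum of the reduced words of length $n$, acting on $\ell^2(G)$. Then $P_0=1$, $P_1=A$, $P_2=A^2-d$ and $P_{n+1}=AP_n-qP_{n-1}$ for $n\ge2$. Hence
\[
\sum_{n\ge0}P_nu^n=(1-u^2)(1-Au+qu^2)^{-1}
\]
for small $u$. Put $u=z/\sqrt q$, take the diagonal entry at the identity, and subtract the same formula for the free group. This gives
\[
\Phi(z)=\Bigl(1-\frac{z^2}q\Bigr)\int\frac{d(\mu-\nu)(x)}{1-2xz+z^2}.
\]
Every word in $\mathcal W$ can be written uniquely as a reduced product $vwv^{-1}$ with $w$ cyclically reduced. Given $w$, there are $(q-1)q^{i-1}$ choices of $v$ of length $i\ge1$. Therefore
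\[
\Phi(z)=\frac{1-z^2/q}{1-z^2}\sum_{n\ge1}c_nz^n.
\]
Now compare the two expressions, using $(1-z^2)/(1-2xz+z^2)=1+2\sum_{n\ge1}T_n(x)z^n$.

(ii) The hypothesis gives $c_n=O(e^{sn})$, so $\int T_{2n}\,d\mu=O(e^{2sn})$ by (i). We have $T_{2n}\ge-1$ on $\rr$, and $T_{2n}(x)\ge e^{2s'n}/2$ for $|x|\ge\cosh s'$. Letting $n\to\infty$, we see that $\mu\{|x|\ge\cosh s'\}=0$ for every $s'>s$.
\end{proof}

We will pass from test functions to intervals by integrating by parts. Let $f$ be continuously differentiable and let $J$ be a compact interval. If $f$ vanishes outside $J$, or if $J$ contains the supports of $\mu$ and $\nu$, then
\begin{equation}\label{parts}
\Bigl|\int f\,d(\mu-\nu)\Bigr|\le\Delta_J(X)\int_J|f'(x)|\,dx.
\end{equation}

\section{Estimating the number of closed walks}\label{sec:count}

This section contains the construction and all of the combinatorics. Its goal is the following statement.

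\begin{prop}\label{graphs}
Let $d$, $g$ and $\Lambda$ be as in Theorem \ref{main}. There are a hyperbolic group $G$ on $d/2$ generators, with all relators of length $g$, and a number $a$ with
\begin{equation}\label{asize}
\tfrac14\Lambda^{-100}\le a\le32\Lambda^{-99},
\end{equation}
such that:
\begin{enumerate}
\item[(i)] $c_n=0$ for $n<g$, and $c_g=a$;
\item[(ii)] $c_n\le\Lambda^{-20}a$ for $g<n<2g$;
\item[(iii)] $\Phi(e^{-3\sqrt a})\le\sqrt a$.
\end{enumerate}
\end{prop}

The argument has four steps.
\begin{enumerate}
\item[Step 0.] Fix the parameters and define the diagrams to be counted (Section \ref{sec:defs}).
\item[Step 1.] Choose relators so that no small family of them overlaps much more often than expected (Section \ref{sec:overlaps}).
\item[Step 2.] Count the labelings of a small set of faces, and then of an arbitrary disc (Section \ref{sec:discs}).
\item[Step 3.] Delete the relators responsible for short cycles, and assemble trivial words from discs (Section \ref{sec:assemble}).
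\end{enumerate}

\subsection{Basic definitions}\label{sec:defs}

We need two facts about planar graphs.

The first is the separator theorem of Lipton and Tarjan \cite[Theorem 2]{liptontarjan}. There is an absolute constant $C_1\ge1$ such that, for every $K\ge1$, any planar graph on $k$ vertices has a set of at most $C_1k/\sqrt K$ vertices whose removal leaves components with at most $K$ vertices each.

The second is Tutte's formula \cite{tutte}. The number of rooted planar maps with $n$ edges is $2\cdot3^n(2n)!/(n!\,(n+2)!)$, which is at most $12^n$.

Our parameters are
\begin{equation}\label{params}
\sigma=\Lambda^{-100},\qquad\theta=\Lambda^{-62},\qquad K=\lceil(C_1\Lambda)^2\rceil,\qquad H=2Kg^3.
\end{equation}
Since $q\ge3$, we have $g\le\Lambda$. We will use without comment that $\Lambda$ exceeds a suitable absolute constant. The letters of a word $r$ of length $g$ are $r(0),\dots,r(g-1)$, and indices are always reduced modulo $g$ to this range.

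\begin{defn}
A \emph{disc map} is a finite connected plane graph (loops and multiple edges are allowed) such that no vertex has degree one, the unbounded face is bounded by a simple closed curve, and each bounded face has a boundary walk of length $g$. A starting point and a direction are chosen on the boundary of every face, including the unbounded one.
\end{defn}

From now on, ``face'' means bounded face. Each face has $g$ \emph{sides}, numbered $0,\dots,g-1$ from its starting point. An \emph{interior} edge has two sides, which may belong to the same face. If a disc map has $k$ faces, $I$ interior edges and boundary length $B$, then
\begin{equation}\label{sides}
kg=2I+B.
\end{equation}

\begin{defn}
Let $R$ be a set of cyclically reduced words of length $g$. A \emph{labeling} assigns a word $r\in R$ to each face. Side $j$ of that face then reads the letter $r(j)$ in the direction of the face, and $r(j)^{-1}$ in the opposite direction. The labeling is \emph{admissible} along an interior edge if the two sides of the edge read the same letter in the same direction, but do not carry the same pair $(r,j)$. A \emph{disc diagram} over $R$ is a disc map with a labeling that is admissible along all interior edges. Its \emph{boundary word} is read around the unbounded face.
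\end{defn}

Let $G$ be the group with relators $R$. By van Kampen's lemma, every trivial word is the boundary word of a reduced van Kampen diagram \cite[Chapter V, Sections 1 and 2]{lyndonschupp}. Such a diagram is a tree-like union of topological discs and \emph{bridges}, which are edges lying on no face.

Each of these discs is a disc diagram in our sense. It has no vertex of degree one because the relators are cyclically reduced. Suppose that the two sides of an edge carried the same pair $(r,j)$. They would belong to different faces. Since no letter is its own inverse, these faces would run along the edge in the same direction. They would then be mirror images, which a reduced diagram does not allow.

A disc map with one face is a cycle of length $g$. If there are $k\ge2$ faces, we call a maximal path whose inner vertices have degree two an \emph{arc}. An arc runs along consecutive sides of a face, so its length is at most $g$.

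\begin{lemma}\label{maps}
A disc map with $k\ge2$ faces has at most $3k$ arcs. The number of such disc maps is at most $(2^{14}g^5)^k$.
\end{lemma}

\begin{proof}
Suppressing the vertices of degree two leaves a connected plane graph of minimum degree at least three, with $k$ bounded faces. By Euler's formula it has at most $3k-3$ edges, and these are the arcs. Tutte's formula gives at most $2\cdot12^{3k}$ such plane graphs. The lengths of the arcs can be chosen in at most $g^{3k}$ ways. The starting points and directions can be chosen in at most $(2g)^k$ ways on the faces, and in at most $2kg\le(2g)^k$ ways on the boundary. The product is at most $(2^{14}g^5)^k$.
\end{proof}

\subsection{Overlaps among random relators}\label{sec:overlaps}

Consider a tuple $(r_1,\dots,r_t)$ of words of length $g$, where $1\le t\le K$. We call the pairs $(i,j)$ with $1\le i\le t$ and $0\le j<g$ \emph{positions}, and we order them lexicographically.

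\begin{defn}
A \emph{match at $i$} is a tuple $(i',j,j',n,\epsilon)$ with $1\le i'\le i$, $0\le j,j'<g$, $1\le n\le g$ and $\epsilon=\pm1$. The words satisfy it if
\[
r_i(j+h)=r_{i'}(j'+\epsilon h)^{\epsilon}\qquad\text{for }0\le h<n.
\]
For such $h$, the match \emph{determines} the position $(i,j+h)$ if $(i',j'+\epsilon h)$ is a strictly earlier position. A \emph{pattern} $P$ of size $t$ consists of a finite, possibly empty, list of matches at $i$ for each $i\le t$.
\end{defn}

There are at most $H$ possible matches at each $i$. Given a pattern, let $\pi_i$ be the length of its $i$th list, and let $\kappa_i$ be the number of positions $(i,j)$ determined by at least one match. Define
\begin{equation}\label{weights}
y_i(P)=16\,\sigma\,q^{g/2-\kappa_i}(2H)^{\pi_i}.
\end{equation}
For a set $R_0$ of words, let $Z(P)$ be the number of $t$-tuples of distinct elements of $R_0$ that satisfy all the matches of $P$.

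\begin{lemma}\label{random}
There is a set $R_0$ of cyclically reduced words of length $g$ such that
\begin{equation}\label{Rsize}
\tfrac12\sigma q^{g/2}\le|R_0|\le16\sigma q^{g/2},
\end{equation}
and such that every pattern $P$ of size $t\le K$ satisfies
\begin{equation}\label{patternbound}
Z(P)\le\prod_{i=1}^ty_i(P).
\end{equation}
\end{lemma}

\begin{proof}
Put each cyclically reduced word of length $g$ into $R_0$ independently with probability $\sigma q^{-g/2}$.

Fix $P$, and choose the letters of a satisfying tuple in the order of their positions. A determined position allows at most one letter. Any other position allows at most $q$ letters, or $q+1\le\frac43q$ if it begins a word. Thus
\[
\mathbb E\,Z(P)\le\prod_{i=1}^t\frac43\,q^{g-\kappa_i}\,\sigma q^{-g/2}=\prod_{i=1}^t\frac{y_i(P)}{12\,(2H)^{\pi_i}}.
\]
The sum of $(2H)^{-\pi_i}$ over all possible lists at $i$ is at most $\sum_{\pi\ge0}2^{-\pi}=2$. Summing over all patterns of size at most $K$, we get
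\[
\mathbb E\sum_P\frac{Z(P)}{\prod_iy_i(P)}\le\sum_{t\ge1}6^{-t}=\frac15.
\]
By Markov's inequality, (\ref{patternbound}) holds for all $P$ with probability at least $4/5$. The empty pattern of size one then gives the upper bound in (\ref{Rsize}).

There are at least $(q+1)q^{g-2}(q-1)\ge\frac89q^g$ cyclically reduced words of length $g$. So $|R_0|$ is binomial with mean at least $\frac89\sigma q^{g/2}=\frac89\Lambda^{-100}e^{\Lambda/2}$, which is large. By Chebyshev's inequality, the lower bound in (\ref{Rsize}) holds with probability at least $1/2$. Hence both events occur for some $R_0$.
\end{proof}

We fix such a set $R_0$. The rest of the argument is deterministic.

\subsection{From a few faces to arbitrary discs}\label{sec:discs}

Consider a disc map with at least two faces, and a set $U$ of its faces. Let $I(U)$ be the number of interior edges with both sides in $U$, and let $\alpha(U)$ be the number of arcs made up of such edges.

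\begin{lemma}\label{few}
Suppose that $1\le|U|\le K$. The number of labelings of $U$ by words of $R_0$ that are admissible along these $I(U)$ edges is at most
\[
(16\sigma K)^{|U|}\,(2H)^{2\alpha(U)}\,q^{|U|g/2-I(U)}.
\]
\end{lemma}

\begin{proof}
A labeling partitions $U$ into classes of faces with the same word. There are at most $|U|^{|U|}\le K^{|U|}$ partitions. Fix one that arises from some admissible labeling, and order its classes $U_1,\dots,U_t$ so that their sizes satisfy $m_1\ge\dots\ge m_t\ge1$. We bound the number of admissible labelings with this partition.

Give side $j$ of a face in $U_i$ the position $(i,j)$. By admissibility, the two sides of each of the $I(U)$ edges have different positions. \emph{Charge} the edge to the face containing the side with the later position. For $f\in U$, let $\chi(f)$ be the number of edges charged to $f$. Let $\beta(f)$ be the number of the $\alpha(U)$ arcs that border $f$, where an arc counts twice if it has $f$ on both sides. Then
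\[
\sum_{f\in U}\chi(f)=I(U),\qquad\sum_{f\in U}\beta(f)=2\alpha(U).
\]
Put $y(f)=16\sigma q^{g/2-\chi(f)}(2H)^{\beta(f)}$, and choose a face $f_i\in U_i$ that minimizes $y$ over $U_i$.

We define a pattern $P$ of size $t$ as follows. Each time one of the $\alpha(U)$ arcs has $f_i$ on one side and a face of $U_{i'}$ with $i'\le i$ on the other, the agreement of the letters along the arc is a match at $i$. These matches form the $i$th list. A position $(i,j)$ is determined exactly when side $j$ of $f_i$ is the later side of one of the $I(U)$ edges. Hence $\kappa_i=\chi(f_i)$ and $\pi_i\le\beta(f_i)$, and so $y_i(P)\le y(f_i)$.

Distinct admissible labelings with our partition give distinct tuples counted by $Z(P)$. Let $P_u$ be the pattern formed by the first $u$ lists of $P$. Since an admissible labeling exists, $Z(P_u)\ge1$ for every $u\le t$. By (\ref{patternbound}),
\[
Y_u:=\prod_{i\le u}y(f_i)\ge Z(P_u)\ge1.
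\]
With $m_{t+1}=0$, it follows that
\[
\prod_{f\in U}y(f)\ge\prod_{i=1}^ty(f_i)^{m_i}=\prod_{u=1}^tY_u^{\,m_u-m_{u+1}}\ge Y_t\ge Z(P).
\]
The left side equals $(16\sigma)^{|U|}(2H)^{2\alpha(U)}q^{|U|g/2-I(U)}$. Multiplying by the number of partitions gives the lemma.
\end{proof}

We now remove the restriction on the number of faces.

\begin{lemma}\label{alldiscs}
For all $k\ge2$ and $B\ge1$, the number of disc diagrams over $R_0$ with $k$ faces and boundary length $B$ is at most $\theta^kq^{B/2}$.
\end{lemma}

\begin{proof}
Fix a disc map with $k$ faces, $I$ interior edges and boundary length $B$. Join two distinct faces when they share an edge. The resulting graph is planar. By the separator theorem, there is a set $S$ of at most $C_1k/\sqrt K\le k/\Lambda$ faces whose removal leaves components $U$ with at most $K$ faces each.

An interior edge which is not counted in any $I(U)$ has a side in $S$. Together with Lemma \ref{maps}, this gives
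\[
\sum_UI(U)\ge I-g|S|,\qquad\sum_U\alpha(U)\le3k.
\]
An admissible labeling of the map is determined by its restrictions to the components and to the faces of $S$. Apply Lemma \ref{few} to each component and (\ref{Rsize}) to each face of $S$. The number of admissible labelings is at most
\[
(16\sigma K)^k(2H)^{6k}\,q^{kg/2-I}\,q^{g|S|}\le\bigl(16e\,\sigma K(2H)^6\bigr)^kq^{B/2}.
\]
Here we used (\ref{sides}) and $q^{g|S|}=e^{\Lambda|S|}\le e^k$.

It remains to multiply by the number of disc maps. Since $g\le\Lambda$, $K=O(\Lambda^2)$ and $H=O(\Lambda^5)$, we have
\[
2^{14}g^5\cdot16e\,\sigma K(2H)^6=O(\Lambda^{37}\sigma)=O(\Lambda^{-63}),
\]
which is at most $\theta$.
\end{proof}

\subsection{From discs to closed walks}\label{sec:assemble}

Call a word of $R_0$ \emph{bad} if it labels a face of some disc diagram over $R_0$ with at least two faces and boundary length at most $g$. By Lemma \ref{alldiscs}, and because $\theta^2=\Lambda^{-24}\sigma$, the number of bad words is at most
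\[
\sum_{k\ge2}k\theta^k\sum_{B\le g}q^{B/2}\le9\,\theta^2q^{g/2}\le\tfrac14\sigma q^{g/2}.
\]
Let $R$ consist of the words of $R_0$ which are not bad, and let $G$ be the group with relators $R$. Let $R^*$ be the set of cyclic shifts of the words of $R$ and of their inverses, and put
\[
a=q^{-g/2}|R^*|.
\]
Since $|R|\le|R^*|\le2g|R|$, the bounds (\ref{Rsize}) give $\sigma/4\le a\le32g\sigma$. This proves (\ref{asize}).

Let $D_B$ be $q^{-B/2}$ times the number of words of length $B$ which are boundary words of disc diagrams over $R$. The boundary words of the diagrams with one face are exactly the elements of $R^*$. A diagram over $R$ with $k\ge2$ faces has $g<B\le kg$. Hence, by Lemma \ref{alldiscs},
\begin{equation}\label{DB}
D_B=0\quad(B<g),\qquad D_g=a,\qquad D_B\le\sum_{k\ge B/g}\theta^k\le2\theta^2\quad(B>g).
\end{equation}

\begin{proof}[Proof of Proposition \ref{graphs}]
We check hyperbolicity first. If a disc diagram with $k\ge2$ faces and boundary length $B$ exists, then $\theta^kq^{B/2}\ge1$, and so $k\le B\log q$. This also holds when $k=1$. Adding over the discs of a reduced diagram, we find that every trivial word $w$ has area at most $|w|\log q$. A finite presentation with a linear isoperimetric inequality defines a hyperbolic group \cite[Chapter III.H]{bridsonhaefliger}.

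(i) and (ii). Let $w$ be a nonempty cyclically reduced trivial word with $|w|<2g$, and take a reduced diagram for it. The diagram contains a disc, since $w$ is not trivial in the free group. It contains only one, since each disc contributes at least $g$ to $|w|$. If there were also a bridge, the diagram would have a vertex of degree one. The boundary walk would backtrack there, which is impossible for a cyclically reduced word. Thus $w$ is the boundary word of a disc diagram, and $c_n\le D_n$ for $n<2g$.

The words of $R^*$ are cyclically reduced and trivial, so (\ref{DB}) gives (i). It also gives (ii), because $2\theta^2\le8\Lambda^{-24}a$.

(iii) Take a reduced diagram for a word $w\in\mathcal W$, and cut its boundary walk at each return to the base vertex. This writes $w$ as a concatenation of one or more reduced pieces. A piece that starts along a bridge has the form
\[
xw'x^{-1},
\]
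where $x$ is a letter and $w'\in\mathcal W$. A piece that starts along a disc has the form
\[
b_1w_1b_2w_2\cdots w_{B-1}b_B.
\]
Here $b_1\cdots b_B$ is the boundary word of a disc diagram over $R$. Each $w_i$ is read around the part of the diagram attached at a vertex of that disc, so it is empty or lies in $\mathcal W$. In both cases the words $w'$ and $w_i$ are shorter than the piece.

Put $\phi=\sqrt a$ and $z=e^{-3\phi}$, so that $z^2\le1-4\phi$. Give a word $w$ the weight $(z/\sqrt q)^{|w|}$. Let $\Phi_n$ be the total weight of the words in $\mathcal W$ of length at most $n$. We show by induction that $\Phi_n\le\phi$, starting from $\Phi_0=0$.

Suppose that $\Phi_{n-1}\le\phi$, and let $\Pi$ be the total weight of the possible pieces of length at most $n$. In a reduced word $xw'x^{-1}$ there are at most $q$ choices of $x$ for a given $w'$. Therefore
\[
\Pi\le z^2\phi+\sum_BD_B(1+\phi)^B.
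\]
By (\ref{asize}) we have $(1+\phi)^g\le2$. Using (\ref{DB}), we get
\[
\sum_BD_B(1+\phi)^B\le2a+\sum_{k\ge2}kg\,(2\theta)^k\le2a+9g\theta^2\le3\phi^2.
\]
Thus
\[
\Pi\le(1-4\phi)\phi+3\phi^2=\phi-\phi^2\le\frac{\phi}{1+\phi}.
\]
Consequently $\Phi_n\le\sum_{j\ge1}\Pi^j\le\phi$. This closes the induction, and letting $n\to\infty$ proves (iii).
\end{proof}

\section{Discrepancy in the bulk}\label{sec:bulk}

Let $X=X(d,g)$ be the Cayley graph of the group in Proposition \ref{graphs}. By part (i) of that proposition, it is a simple $d$-regular graph of girth $g$. Put $s=3\sqrt a$. By part (iii) and Lemma \ref{trace}, $\mu$ is supported on $[-\cosh s,\cosh s]$. On this interval,
\begin{equation}\label{cheb}
|T_n(x)|\le e^{ns},\qquad|U_{n-1}(x)|\le ne^{ns}\qquad(n\ge1).
\end{equation}
In particular $|T_g|\le2$ there, by (\ref{asize}).

\begin{proof}[Proof of Theorem \ref{main}]
Since $X$ is vertex-transitive, the support of $\mu$ is the spectrum of $A/(2\sqrt q)$. Hence
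\[
\frac{\|A\|}{2\sqrt q}\le\cosh s\le1+5a\le1+\Lambda^{-98}.
\]
This gives $\|A\|<d$, so $G$ is nonamenable by Kesten's criterion \cite{kesten,kesten2}.

The total variation of $T_g$ on $[-\cosh s,\cosh s]$ is at most $2g+2$. By Lemma \ref{trace}(i) and (\ref{parts}),
\[
\frac a2=\int T_g\,d(\mu-\nu)\le(2g+2)\,\Delta(X).
\]
Therefore $\Delta(X)\ge a/(5g)\ge\Lambda^{-101}/20\ge\Lambda^{-102}$.
\end{proof}

To locate the error, we multiply $T_g$ by a cutoff function.

\begin{proof}[Proof of Theorem \ref{bulk}]
We may assume that $J$ is compact and contained in $(-1,1)$. Fix a smooth function $\varphi\ge0$, supported in $J$ and not identically zero. The implied constants below depend only on $d$ and $\varphi$. Note that $a\ge c\,g^{-100}$ for some $c=c(d)>0$.

By Jackson's theorem, there is a polynomial $p=\sum_{i<g}p_iT_i$ with $|\varphi-p|=O(g^{-200})$ on $[-2,2]$. Its coefficients satisfy $p_i=O(1)$, and as $g\to\infty$,
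\[
p_0\longrightarrow\varphi_0:=\int_{-1}^1\frac{\varphi(x)\,dx}{\pi\sqrt{1-x^2}}>0.
\]
We have
\[
pT_g=p_0T_g+\frac12\sum_{i=1}^{g-1}p_i\,(T_{g+i}+T_{g-i}).
\]
So Lemma \ref{trace}(i) and parts (i) and (ii) of Proposition \ref{graphs} give
\[
\int pT_g\,d(\mu-\nu)=\frac{p_0a}2+O(g^{-19}a).
\]
By (\ref{cheb}), replacing $p$ with $\varphi$ changes the integral by $O(g^{-200})=o(a)$. Hence
\[
\int\varphi T_g\,d(\mu-\nu)=\Bigl(\frac{\varphi_0}2+o(1)\Bigr)a.
\]
The function $\varphi T_g$ vanishes outside $J$ and has total variation $O(g)$. By (\ref{parts}), $\Delta_J(X)$ is at least a positive constant times $a/g$. This exceeds $g^{-102}$ for large $g$.
\end{proof}

\section{Excess mass at the edge}\label{sec:edge}

At the edge we can use the fact that every $c_n$ is nonnegative. We test $\mu$ against the Jackson kernel
\[
F_L(x)=\bigl(U_{L-1}(x)/L\bigr)^4,
\]
which is concentrated within distance about $L^{-2}$ of $\pm1$.

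\begin{lemma}\label{kernel}
If $L\ge g$, then $\int F_L\,d\mu\ge a/(8L)$.
\end{lemma}

\begin{proof}
We have $U_{L-1}(\cos t)^2=\sum_{|h|<L}(L-|h|)e^{2iht}$. Squaring shows that $F_L=\sum_nb_nT_n$ with all $b_n\ge0$, and that
\[
b_g=\frac2{L^4}\sum_h(L-|h|)_+\,(L-|g/2-h|)_+.
\]
There are at least $L/2$ integers $h$ in $[0,L/2]$, and each contributes at least $L^2/4$ to the sum. Thus $b_g\ge1/(4L)$. Since $F_L\ge0$, Lemma \ref{trace}(i) gives
\[
\int F_L\,d\mu\ge\int F_L\,d(\mu-\nu)=\frac12\sum_{n\ge1}b_nc_n\ge\frac{a}{8L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
Put $\omega=33\sqrt M$ and $L=\lceil\omega/\sqrt a\rceil$. By (\ref{asize}), we have $g\le L\le2\omega/\sqrt a$. Choose $\varepsilon=\varepsilon(M)>0$ so small that
\begin{equation}\label{eps}
\varepsilon\le\frac1{4\omega^2}\qquad\text{and}\qquad4Me^{24\omega}\varepsilon^{3/2}<\frac1{32\omega}.
\end{equation}
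For $\Lambda\ge\Lambda_1(M)$ we have $\varepsilon a\ge\Lambda^{-101}$. It is therefore enough to find a suitable $\delta$ in $[\varepsilon a,1]$. Suppose that there is none.

For $q\ge3$, the density (\ref{km}) is at most $\frac6\pi\sqrt{1-x^2}$, so $\nu([1-\delta,1])\le2\delta^{3/2}$. All relators have even length, so $X$ is bipartite and $\mu$ is symmetric. Our assumption then gives
\begin{equation}\label{tail}
\mu\{|x|\ge1-\delta\}\le4M\delta^{3/2}\qquad\text{for all }\delta\ge\varepsilon a,
\end{equation}
the case $\delta>1$ being trivial. By (\ref{eps}), this applies to every $\delta\ge L^{-2}$.

On $[-1,1]$ we have $F_L(x)\le\min\{1,(L^2(1-|x|))^{-2}\}$. Split this interval into the set where $1-|x|\le L^{-2}$ and the sets where $4^jL^{-2}<1-|x|\le4^{j+1}L^{-2}$, $j\ge0$. Then (\ref{tail}) yields
\[
\int_{|x|\le1}F_L\,d\mu\le\frac{4M}{L^3}\Bigl(1+\sum_{j\ge0}\frac{8^{j+1}}{16^j}\Bigr)=\frac{68M}{L^3}\le\frac a{16L},
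\]
because $aL^2\ge\omega^2=1089M$.

On the rest of the support of $\mu$, (\ref{cheb}) gives $F_L\le e^{4Ls}\le e^{24\omega}$. Using (\ref{tail}) with $\delta=\varepsilon a$, and then (\ref{eps}), we obtain
\[
\int_{|x|>1}F_L\,d\mu\le4Me^{24\omega}(\varepsilon a)^{3/2}<\frac{a^{3/2}}{32\omega}\le\frac a{16L}.
\]
The last two displays together contradict Lemma \ref{kernel}.
\end{proof}

\section*{Appendix: Finite graphs}

We first justify the exponential lower bounds quoted in the introduction. Let $X$ be a connected bipartite Ramanujan graph with $n$ vertices and girth $g\ge4$. Since the moments of order less than $g$ agree, $\int T_{g-2}\,d(\mu-\nu)=0$. The eigenvalues $\pm d$ contribute at least $q^{g/2-1}/n$ to this integral, and the remaining eigenvalues correspond to points of $[-1,1]$. Integrating by parts over $[-1,1]$ gives
\[
\Delta(X)\ge\frac{q^{g/2-1}}{2gn}.
\]
In fixed degree, $n=O(q^{3g/4})$ for the bipartite graphs of \cite{lps}, and $n=O(q^{5g/8})$ for those of \cite{badalov}. These give the two bounds stated there.

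Next, suppose that the group $G$ of Proposition \ref{graphs} is residually finite. Choose finite quotients of $G$ which are injective on larger and larger balls, and let $X_i$ be their Cayley graphs. For large $i$, the graph $X_i$ is $d$-regular of girth $g$. Each moment of $\mu_{X_i}$ is eventually equal to that of $\mu$, so $\mu_{X_i}\to\mu$ weakly. Since $\nu$ has no atoms, $\Delta(X)$ can be approached using intervals whose endpoints are not atoms of $\mu$. Hence
\[
\liminf_{i\to\infty}\Delta(X_i)\ge\Delta(X)\ge\Lambda^{-102}.
\]
In particular, if for some even $d\ge4$ a bound $\Delta\le Cq^{-cg}$ held for all finite $d$-regular graphs, then our groups would fail to be residually finite for all large even $g$.

\end{document}
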